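# Uniform quasi-stationarity and narrow escape through arbitrary closed boundary sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a reflected diffusion absorbed on an arbitrary closed part Σ of the boundary. We prove that the conditioned process converges to its quasi-stationary distribution exponentially fast in relative error, with constants independent of both the initial law and Σ. The coefficients need only be measurable, the reflection may be oblique, and the domain may be any John domain. For smooth domains and smooth, possibly non-reversible drift, we also determine the exit rate and the exit law, with an error bounded in terms of the capacity of Σ alone.

## 1. Introduction

Let $D\subset\mathbb R^d$, $d\ge2$, be a bounded domain, and put $\delta(x)=\operatorname{dist}(x,\partial D)$. Let $X$ be a reflected diffusion in $\bar D$ and let $\Sigma\subset\partial D$ be closed. Set
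$$O=\bar D\setminus\Sigma,\qquad \tau=\inf\{t\ge0:X_t\in\Sigma\},\qquad Q_tf(x)=E_x[f(X_t);\,t<\tau].$$
A *quasi-stationary distribution* (QSD) is a probability $\rho$ on $O$ such that $P_\rho(X_t\in\cdot\mid t<\tau)=\rho$ for all $t$. Then $\rho Q_t=e^{-\lambda t}\rho$. If $\lambda>0$, then under $P_\rho$ the time $\tau$ is exponential with rate $\lambda$ and independent of $X_\tau$. We write $\mu$ for the law of $X_\tau$ under $P_\rho$.

### 1.1 Previous results

**Convergence to the QSD.** Carillo, Delande and Nectoux [1, Theorem 1] treat normal reflection in two cases: a $C^3$ domain with Lipschitz elliptic coefficients, and a $C^4$ domain with generator $\Delta+b\cdot\nabla$ and continuous $b$. For attainable $\Sigma$ they prove that there is a unique QSD and that
$$\|P_\nu(X_t\in\cdot\mid t<\tau)-\rho\|_{TV}\le c_2e^{-c_1t}/\nu(\varphi).$$
Here $\varphi$ is the principal eigenfunction. The constants depend on $\Sigma$, and the bound degenerates as $\nu(\varphi)\to0$.

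Uniform estimates with measurable nondivergence coefficients are known for pure Dirichlet conditions [9] and for pure oblique conditions [8]; see also [7]. Lierl and Saloff-Coste [10] prove such estimates for inner uniform domains in Dirichlet spaces. Their framework is suited to divergence-form operators with conormal reflection, and I claim no novelty for (1)–(2) below in that case.

**The exit event.** For smooth data and an open window with $C^3$ edge, [1] identifies $\mu$ with a normal derivative. Define
$$\omega(s)=s\quad(d=2),\qquad \omega(s)=s\log(2+1/s)\quad(d=3),\qquad \omega(s)=s^{1/(d-2)}\quad(d\ge4),$$
with $\omega(0)=0$. The following small-window asymptotics are known.

- For Brownian motion and finitely many fixed spherical holes, [2] gives $\lambda$ with relative error $O(\omega)$ and the probability of each hole with absolute error $O(\omega)$. Here $\omega$ is evaluated at the total capacity.
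- In dimension three, [3] treats finitely many separated discs, slits and tubes.
- In dimension two, [4] gives expansions to all orders for finitely many windows, and [5] treats deterministic starting points.
- Mean exit times through small discs and ellipses are expanded in [11].
- For the Laplacian and general shrinking sets, [6] identifies the leading term of $\lambda$ as a Sobolev capacity.

### 1.2 New results

The domain $D$ is a *John domain* if there are $x_0\in D$ and $c_D>0$ such that each $x\in D$ is joined to $x_0$ by a curve $\xi$, parametrised by arc length from $x$, with $\delta(\xi(s))\ge c_Ds$. Bounded Lipschitz domains are John domains.

**Hypothesis (R).** $(X,P_x)_{x\in\bar D}$ is a continuous Borel strong Markov process in $\bar D$, and
$$X_t=x+M_t+\int_0^tb(X_s)\,ds+K_t .$$
Here $M$ is a continuous martingale with $d\langle M^i,M^j\rangle_t=2a_{ij}(X_t)dt$. The process $K$ is continuous, adapted and of finite variation, and $d|K|$ is carried by $\{t:X_t\in\partial D\}$. The functions $a,b$ are Borel, and
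$$\Lambda^{-1}I\le a\le\Lambda I,\qquad |b|\le\Lambda,\qquad \sup_xE_x|K|_1\le\Lambda .$$

No Feller property or uniqueness in law is assumed. By Itô's formula, a bound on $E_x|K|_1$ is automatic if some $\Phi\in C^2(\mathbb R^d)$ satisfies $\nabla\Phi(X)\cdot dK\ge c\,d|K|$ with $c>0$. This covers:

- any uniformly oblique measurable reflection in a $C^1$ domain (mollify a defining function);
- normal reflection in any bounded convex domain (take $\Phi=-|x-x_0|^2$).

In particular, (R) contains both settings of [1, Theorem 1].

**Theorem A.** *Let $D$ be a bounded John domain and assume (R). There are $C,\gamma,\beta>0$, depending only on $D$ and $\Lambda$, such that the following holds for every closed $\Sigma\subset\partial D$.*

*(i) There is a unique QSD $\rho$. It is absolutely continuous and charges every nonempty open subset of $O$. Its rate satisfies $\lambda\le C$, and $\lambda>0$ if and only if $P_x(\tau<\infty)>0$ for some $x\in O$.*

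*(ii) For every probability $\nu$ on $O$, every Borel set $A$ and every $t\ge1$,*
$$\big|P_\nu(X_t\in A\mid t<\tau)-\rho(A)\big|\le Ce^{-\gamma t}\rho(A).\tag{1}$$

*(iii) There is $\varphi:O\to(0,C]$ with $Q_t\varphi=e^{-\lambda t}\varphi$ and $\rho(\varphi)=1$ such that, for bounded Borel $f\ge0$ and $t\ge1$,*
$$\big|e^{\lambda t}Q_tf-\rho(f)\varphi\big|\le Ce^{-\gamma t}\rho(f)\varphi\quad\text{on }O.\tag{2}$$

*(iv) If $\lambda>0$, then $\tau<\infty$ almost surely from every point, and for $x\in D$,*
$$\|P_x((\tau,X_\tau)\in\cdot)-\mathrm{Exp}(\lambda)\otimes\mu\|_{TV}+|\lambda E_x\tau-1|\le C\lambda\,\delta(x)^{-\beta}.$$

Compared with [1], the factor $1/\nu(\varphi)$ disappears, the error is relative, the constants do not depend on $\Sigma$, and the hypotheses are weaker. In this generality I make no claim about continuity of $\varphi$ at the boundary.

For the second theorem, let $\Omega=\mathbb R^d$ if $d\ge3$, and let $\Omega$ be a fixed open disc containing $\bar D$ if $d=2$. Let $G$ be the Green function of $-\Delta$ in $\Omega$, and write $Gm=\int G(\cdot,y)m(dy)$. Let $e_\Sigma$ be the equilibrium measure of $\Sigma$ for $G$, with total mass $\operatorname{Cap}\Sigma$. For example, a flat disc of radius $\varepsilon$ in $\mathbb R^3$ has capacity $8\varepsilon$.

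**Theorem B.** *Let $D$ and $b$ be $C^\infty$. Let $X$ have generator $L=\Delta+b\cdot\nabla$ and normal reflection, and let $p$ be its stationary density without absorption. There is $C=C(D,b,\Omega)$ such that, for every closed $\Sigma\subset\partial D$ with $\kappa=\operatorname{Cap}\Sigma$,*
$$C^{-1}\kappa\le\lambda\le C\kappa .$$
*Moreover, if $\kappa>0$, then for every Borel $A\subset\Sigma$,*
$$\Big|\lambda\mu(A)-\frac12\int_Ap\,de_\Sigma\Big|\le C\kappa\,\omega(\operatorname{Cap}A).\tag{3}$$

**Corollary C.** *In the setting of Theorem B, suppose $\kappa>0$ and put $\ell=\frac12\int p\,de_\Sigma$. For every $x\in D$,*
$$\Big\|P_x((\tau,X_\tau)\in\cdot)-\mathrm{Exp}(\ell)\otimes\frac{p\,e_\Sigma}{2\ell}\Big\|_{TV}+|\ell E_x\tau-1|\le C\big(\omega(\kappa)+\kappa\,\delta(x)^{-\beta}\big).$$

So the error rate found in [2] for spherical holes holds for every closed subset of the boundary. The set may be fractal or have infinitely many components, and no separation or reversibility is needed. The whole exit law is controlled in total variation.

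For $d=3$ the rate is optimal. Indeed, the mean exit time through a disc of radius $\varepsilon$ has a mean-curvature correction of relative order $\varepsilon\log(1/\varepsilon)$ [11].

Estimate (3) also resolves some rare exits. Take $d=3$, $b=0$, and two separated geodesic discs of radii $\varepsilon$ and $\varepsilon^2$. It gives probability $\varepsilon(1+O(\varepsilon\log(1/\varepsilon)))$ to the smaller disc. In this regime the error terms of [2, 3] exceed the main term, as [2] points out.

## 2. Two basic estimates

In Sections 2 and 3, constants depend only on $D$ and $\Lambda$. Let $T_r=\inf\{t\ge0:\delta(X_t)\ge r\}$.

**Lemma 1.** *For $x\in\bar D$ and Borel $A\subset\bar D$,*
$$E_x\int_0^1\mathbf 1_A(X_t)\,dt\le C|A|^{1/d}.\tag{4}$$
*There are $\alpha,r_0>0$ such that $P_x(T_r>t)\le2\exp(-ctr^{-\alpha})$ for all $r\le r_0$, $t>0$ and $x\in\bar D$.*

*Proof.* We use Krylov's convex-function argument. Let $\bar D\subset B(0,R)$, and let $f>0$ be smooth on $\bar B(0,2R)$. By [12], there is a smooth convex $u$ with $\det D^2u=f^d$ in this ball and $u=0$ on its boundary. Aleksandrov's maximum principle and convexity give $|u|+|\nabla u|\le C\|f\|_{L^d}$ on $B(0,R)$.

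The arithmetic–geometric mean inequality gives $\operatorname{tr}(aD^2u)\ge d\Lambda^{-1}f$. Itô's formula and (R) therefore yield $E_x\int_0^1f(X_t)dt\le C\|f\|_{L^d}$. Approximation gives (4) for open sets, and outer regularity gives it for Borel sets.

The boundary of a John domain is porous, so $|\{x\in\bar D:\delta(x)<r\}|\le Cr^{d\alpha}$ for some $\alpha>0$ [13]. Hence $E_x[T_r\wedge1]\le Cr^\alpha$. For small $r$ this gives $\sup_xP_x(T_r>2Cr^\alpha)\le\frac12$. Iterate using the Markov property. ∎

We need two classical Krylov–Safonov estimates. They hold for any Itô process $Y$ whose diffusion matrix and drift satisfy the bounds in (R), and require no Markov property. See [14], and [15, §3] with the references there for these formulations. Let $R\le1$.

- **(KS1)** For each $\sigma\in(0,1)$ there is $q(\sigma)\in(0,1)$ with the following property. Suppose $Y_0=y$ and a closed set $\Gamma\subset[0,R^2)\times B(y,R)$ fills at least a fraction $\sigma$ of this cylinder. Then $(t,Y_t)$ hits $\Gamma$ before leaving the cylinder with probability at least $q(\sigma)$.
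- **(KS2)** There are $c,k>0$ with the following property. Suppose $Y_0,y\in B(z,3R/4)$, $R^2\le t\le2R^2$ and $0<\varepsilon\le1$. Then, with probability at least $c\varepsilon^k$, the process stays in $B(z,R)$ up to time $t$ and $Y_t\in B(y,\varepsilon R)$.

They apply to $X$ inside $D$, because $X$ equals the Itô process $X-K$ until it hits $\partial D$.

Call $u$ *caloric* if $u(t,x)=c_0+Q_tf(x)$, with $c_0$ constant and $f$ bounded Borel. By the strong Markov property, $u(t,x)=E_xu(t-S,X_S)$ for every stopping time $S\le t$ with $S<\tau$.

**Lemma 2.** *For $t_*\in(0,1)$ there are $C,\beta$, depending also on $t_*$, such that every caloric $u\ge0$ satisfies*
$$u(s,x)\le C(\delta(x)\delta(y))^{-\beta}u(t,y)\qquad(x,y\in D,\ \ s\ge t_*,\ \ t_*\le t-s\le5).$$

*Proof.* We first give the standard derivation of the local Harnack inequality. Suppose $\bar B(z,R)\subset D$, $R\le1$ and $s_0\ge R^2$. We claim that
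$$u(s_0,x)\le Cu(s_0+R^2,x')\qquad\text{for }x,x'\in B(z,R/2).\tag{5}$$
On $[s_0-R^2,s_0]\times B(z,3R/4)$ define
$$r(s,y)=\min\big\{\sqrt{s-s_0+R^2},\ 3R/4-|y-z|\big\},\qquad N=\sup r^ku .$$
We may assume $N>0$. With $q=q(1/3)$, fix $\theta\in(0,1/4]$ such that $q/2+(1-q)(1-\theta)^{-k-1}<1$. Choose $(s,y)$ at which $r^ku\ge(1-\theta)N$, and put $H=u(s,y)$ and $\varrho=\theta r(s,y)$.

On $Z=[s-\varrho^2,s]\times\bar B(y,\varrho)$ we have $r\ge(1-\theta)r(s,y)$, and so $u\le(1-\theta)^{-k-1}H$. Suppose $\{u\le H/2\}$ filled at least half of $Z$. Applying (KS1) to a closed subset of it would give
$$H\le qH/2+(1-q)(1-\theta)^{-k-1}H<H .$$
Therefore $\{u>H/2\}$ fills at least half of $Z$.

Now (KS1), with radius $2\varrho$ and $\sigma=2^{-d-4}$, gives $u(s,\cdot)\ge cH$ on $B(y,\varrho)$. By (KS2),
$$u(s_0+R^2,x')\ge c(\varrho/R)^kH\ge c'R^{-k}N\ge c'4^{-k}u(s_0,x).$$
This proves (5).

Along a John curve from $x$ to $x_0$ we have $\delta(\xi(l))\ge c(\delta(x)+l)$. Apply (5) along the curve with radii $R_i=\theta'(\delta(x)+l_i)$, where $l_0=0$ and $l_{i+1}=l_i+R_i/4$. For small fixed $\theta'$, this takes at most $C(1+|\log\delta(x)|)$ steps and total time $\sum R_i^2\le C\theta'\le t_*/3$.

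Use the same construction in reverse to go from $x_0$ to $y$. Spend the remaining time at $x_0$, in a bounded number of equal steps. Multiplying the inequalities proves the lemma. ∎

Let $B_0=B(x_0,\delta(x_0)/2)$. By Doob's inequality we can fix $t_*\le\frac12$ such that $Q_{t_*}\mathbf 1_{B_0}(x_0)\ge\frac12$. Lemma 2 then gives
$$Q_t\mathbf 1_{B_0}(x)\ge c\,\delta(x)^\beta\qquad(x\in D,\ 1\le t\le5).\tag{6}$$
By iteration, $Q_t1>0$ on $D$ for all $t$. The same holds on $O$. Indeed, from $x\in O$ we have $\tau>0$ almost surely, and $X$ spends zero time on $\partial D$ by (4).

## 3. Proof of Theorem A

The key point is that the loss $\delta^{-\beta}$ in Lemma 2 is polynomial, whereas the probability of lingering near the boundary is much smaller. Neither estimate involves $\Sigma$. The second step below adapts the box argument of Bass and Burdzy [16]; see also Aikawa [17].

**Proposition 3.** *For bounded Borel $f\ge0$,*
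$$c\,\|Q_2f\|_\infty\,Q_11\ \le\ Q_5f\ \le\ \|Q_2f\|_\infty\,Q_11\qquad\text{on }O.$$

*Proof.* We may assume $r_0\le\delta(x_0)$. For $n\ge0$ put
$$r_n=2^{-n}r_0,\qquad h_n=\frac1{(n+1)(n+2)},\qquad S_n=T_{r_n}\wedge h_n,\qquad q_n=\sup_xP_x(T_{r_n}>h_n).$$
Then $\sum h_n=1$, and Lemma 1 gives
$$\sum_nr_{n+1}^{-\beta}q_n\le C.\tag{7}$$
For $t\ge h_n$ and bounded Borel $g$, the strong Markov property gives
$$Q_tg(x)=E_x[Q_{t-S_n}g(X_{S_n});\,S_n<\tau].\tag{8}$$

*Step 1: $\|Q_2f\|_\infty\le CH$, where $H=\inf_{B_0}Q_3f$.*

By Lemma 2, $Q_sf\le C\delta^{-\beta}H$ on $D$ for $1\le s\le2$. Let $t_0=2$ and $t_{n+1}=t_n-h_n$, so that $t_n\ge1$. Split (8) according to whether $T_{r_n}\le h_n$. This gives
$$\|Q_{t_n}f\|_\infty\le Cr_n^{-\beta}H+q_n\|Q_{t_{n+1}}f\|_\infty .$$
Iterate this inequality. The remainder is at most $q_0\cdots q_n\|f\|_\infty$, which tends to $0$. By (7), the resulting series is at most $CH$.

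*Step 2: $Q_11\le CQ_2\mathbf 1_{B_0}$ on $O$.*

Let $u(t,x)=Q_t1(x)$ and $v(t,x)=Q_{t+1}\mathbf 1_{B_0}(x)$. Put $s_0=0$, $s_{n+1}=s_n+h_n$ and
$$A_n=\sup\{u(t,x)/v(t,x):\ s_n\le t\le1,\ \delta(x)\ge r_n\}.$$
By (6), every $A_n$ is finite and $A_0\le C$.

Let $s_{n+1}\le t\le1$. On the event $\{T_{r_n}\le h_n\}$, the point $(t-S_n,X_{S_n})$ lies in the set defining $A_n$. On the complement we use $u\le1$. Applying (8) to both $u$ and $v$ gives
$$u(t,x)\le A_nv(t,x)+q_n\qquad\text{for all }x\in O.\tag{9}$$
Together with (6), this yields $A_{n+1}\le A_n+Cr_{n+1}^{-\beta}q_n$. Hence $\sup_nA_n\le C$ by (7). Take $t=1$ in (9) and let $n\to\infty$.

*Step 3.* The two steps give
$$Q_5f=Q_2Q_3f\ge H\,Q_2\mathbf 1_{B_0}\ge c\|Q_2f\|_\infty Q_11 .$$
In the other direction, $Q_5f\le\|Q_4f\|_\infty Q_11\le\|Q_2f\|_\infty Q_11$. ∎

**Proof of (ii) and (iii).** We use Birkhoff's contraction argument; compare [7, Theorem 2.1]. By Proposition 3, there is $\theta\in(0,1)$ such that
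$$\inf_O\frac{Q_5f}{Q_5g}\ge\theta\sup_O\frac{Q_5f}{Q_5g}\qquad\text{for bounded }f\ge0,\ g>0.\tag{10}$$
For bounded $f$, put $r_t^f=Q_tf/Q_t1$ and $J_t=[\inf_Or^f_t,\sup_Or^f_t]$. Since
$$r^f_{t+s}=\frac{Q_s(r_t^fQ_t1)}{Q_s(Q_t1)},$$
the intervals $J_t$ decrease. Apply (10) to the pair $(r^f_t-\inf r_t^f)Q_t1$ and $Q_t1$. This gives $|J_{t+5}|\le(1-\theta)|J_t|$. Hence the intervals shrink to a point, which we call $\rho(f)$.

If $f\ge0$, then (10) also gives $\inf r_5^f\ge\theta\sup r_5^f$. Consequently, for $t\ge5$,
$$\theta\rho(f)\le r^f_t\le\theta^{-1}\rho(f),\qquad |r_t^f-\rho(f)|\le Ce^{-\gamma t}\rho(f).\tag{11}$$
The functional $\rho$ is positive and linear, and $\rho(1)=1$. It is dominated by the finite measure $f\mapsto\theta^{-1}r_5^f(x_0)$, so it is a probability measure on $O$. The ratio $\nu Q_tf/\nu Q_t1$ is an average of $r^f_t$. Thus (11) proves (1) for $t\ge5$.

Letting $t\to\infty$ in $r_t^{Q_sf}=r_{t+s}^f\,r_t^{Q_s1}$ gives $\rho(Q_sf)=\rho(f)\rho(Q_s1)$. So $\rho$ is a QSD, and (1) shows that it is the only one. By (6) and (11), $\rho(B_0)\ge c$. Hence $e^{-\lambda}=\rho(Q_11)\ge c$, that is, $\lambda\le C$.

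Put $\varphi_t=e^{\lambda t}Q_t1$. Then $\rho(\varphi_s)=1$ and $\varphi_{t+s}/\varphi_t=r_t^{\varphi_s}$. By (11),
$$|\log(\varphi_{t+s}/\varphi_t)|\le Ce^{-\gamma t}\qquad(t\ge5,\ s\ge0).$$
So $\varphi_t$ converges uniformly to a function $\varphi$ with $0<\varphi\le C\varphi_5\le C'$. The limit satisfies $\rho(\varphi)=1$ and $Q_t\varphi=e^{-\lambda t}\varphi$. Since $e^{\lambda t}Q_tf=\varphi_tr_t^f$, we obtain (2) for $t\ge5$.

Finally, for $\varepsilon\le1$ the process $(X_{\varepsilon t})$ satisfies (R) with $\Lambda/\varepsilon$ in place of $\Lambda$, and it has the same $\rho$ and $\varphi$. Hence (1) and (2) hold for $t\ge5\varepsilon$, with constants depending also on $\varepsilon$. Take $\varepsilon=1/5$.

**Proof of the rest of (i).** By (4), $e^{-\lambda}\rho(A)\le C|A|^{1/d}$, so $\rho$ is absolutely continuous.

If $B\subset D$ is a ball, then $Q_s\mathbf 1_B$ is positive at its centre for small $s$. Lemma 2 and (11) give $\rho(B)>0$.

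If $\lambda=0$, then $f=1-Q_11$ satisfies $\rho(f)=0$. The rescaled form of (2) gives $P_x(t<\tau\le t+1)=Q_tf(x)=0$ for all $t>0$ and $x\in O$. Thus $\tau=\infty$ almost surely from every $x\in O$. Conversely, $\lambda>0$ implies $P_\rho(\tau<\infty)=1$.

**Proof of (iv).** By (2), $P_x(\tau>t)\le Ce^{-\lambda t}$, so $\tau<\infty$ almost surely. Apply Lemma 2 to $1-Q_t1$ and integrate over $B_0$ against $\rho$. This gives
$$P_x(\tau\le1)\le C\delta(x)^{-\beta}P_\rho(\tau\le2)\le C\lambda\,\delta(x)^{-\beta}.\tag{12}$$
Let $0\le F\le1$ be Borel, and put $f_n(y)=E_y[F(n+\tau,X_\tau);\tau\le1]$. Then $\rho(f_n)\le\lambda$ and
$$Q_nf_n(x)=E_x[F(\tau,X_\tau);\,n<\tau\le n+1].$$
Summing (2) over $n\ge1$, we get
$$\big|E_x[F(\tau,X_\tau);\tau>1]-\varphi(x)E_\rho[F(\tau,X_\tau);\tau>1]\big|\le C\lambda .$$
Taking $F=1$ and using (12) shows that $|\varphi(x)-1|\le C\lambda\delta(x)^{-\beta}$. General $F$ then gives the total variation bound. Integrating (2) in $t$ with $f=1$ gives $|\lambda E_x\tau-\varphi(x)|\le C\lambda$. This completes the proof of Theorem A. ∎

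## 4. Proof of Theorem B

Constants now depend only on $D$, $b$ and $\Omega$. We write the QSD as a Green potential of the exit flux plus a remainder, and then sweep the remainder onto $\Sigma$.

### 4.1 Classical facts

**The Neumann problem** [18]. For a smooth vector field $\mathbf c$ and $1<q<\infty$, the operator $\Delta+\mathbf c\cdot\nabla$ from $\{u\in W^{2,q}(D):\partial_nu=0\}$ to $L^q(D)$ is Fredholm of index zero. Its kernel consists of the constants, and smooth data give smooth solutions.

The stationary law $\pi=p\,dx$ has a density that is smooth and positive on $\bar D$. It satisfies $\Delta p=\operatorname{div}(bp)$ in $D$ and $\partial_np=(b\cdot n)p$ on $\partial D$. Put $\hat L=\Delta+(2\nabla\log p-b)\cdot\nabla$. Green's formula gives
$$\pi(u\,L\psi)=\pi(\psi\,\hat Lu)\tag{13}$$
for $u\in W^{2,q}(D)$ and $\psi\in C^\infty(\bar D)$ with $\partial_nu=\partial_n\psi=0$. Thus both $L$ and $\hat L$ have range $\{F:\pi(F)=0\}$.

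**Potential theory** [19, 20]. Measures below are finite and compactly supported in $\Omega$. Let $W$ be Brownian motion in $\Omega$, with lifetime $\zeta$. Put $T=\inf\{t>0:W_t\in\Sigma\}$ and $Hf(x)=E_x[f(W_T);T<\zeta]$.

- **(P1)** A positive measure whose potential is bounded on its support charges no polar set. It is an increasing limit of measures with continuous potentials.
- **(P2)** $Ge_\Sigma=H1$, and $Hf=f$ on $\Sigma$ outside a polar set.
- **(P3)** For each positive measure $\xi$ there is a positive measure $\hat\xi$ on $\Sigma$, its balayage, such that $G\hat\xi=HG\xi\le G\xi$.

Write $\|\cdot\|_*$ for the weak $L^{d/(d-1)}$ norm, and put $Im(x)=\int|x-y|^{1-d}m(dy)$. For positive $m$ and Borel $E$,
$$\|Im\|_*\le Cm(1),\qquad \int_E|g|\le C\|g\|_*|E|^{1/d}.$$

### 4.2 Reflected potentials

We use the method of images. In a fixed tubular neighbourhood of $\partial D$, compactly contained in $\Omega$, let $x^*$ be the mirror image of $x$ along the normal. Fix $\chi\in C^\infty(\bar D;[0,1])$, supported in this neighbourhood and equal to $1$ near $\partial D$. Define
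$$SF(x)=\tfrac12\chi(x)\big(F(x)+F(x^*)\big),\qquad x\in\bar D .$$
Then $SF=F$ on $\partial D$. Also $\partial_nSF=0$ at each boundary point near which $F$ is $C^1$.

The Jacobian matrix $J$ of $x\mapsto x^*$ satisfies $JJ^{\mathsf T}=I+O(\delta)$. Hence $LSF=S\Delta F+RF$, where $R$ is linear, $RF$ vanishes outside $\operatorname{supp}\chi$, and
$$|RF(x)|\le C\sum_{x'\in\{x,x^*\}}\big(|F|+|\nabla F|+\delta|D^2F|\big)(x').$$
Likewise $\hat LSF=S\Delta F+\hat RF$, with the same bound.

Let $\eta_\varepsilon$ be a standard radial mollifier. For a positive measure $m$ on $\partial D$, put $m_\varepsilon=\eta_\varepsilon*m$. For $y\in\partial D$, the function $F=G[\eta_\varepsilon(\cdot-y)]$ equals $G(\cdot,y)$ outside $B(y,\varepsilon)$. On the tubular neighbourhood it satisfies
$$|F(x)|+|\nabla F(x)|+|x-y|\,|D^2F(x)|\le C|x-y|^{1-d},$$
uniformly in small $\varepsilon$. Moreover $\delta(x)\le|x-y|$, $\delta(x^*)\le|x^*-y|$ and $|x-y|\le3|x^*-y|$. Therefore
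$$|SGm_\varepsilon|+|RGm_\varepsilon|+|\hat RGm_\varepsilon|\le C\,Im\quad\text{in }D.\tag{14}$$
As $\varepsilon\to0$, these three functions converge pointwise in $D$, hence in $L^1(D)$, to $SGm$, $RGm$ and $\hat RGm$.

For $y\in\partial D$, let $\theta_{\varepsilon,y}$ be the measure $2S[\eta_\varepsilon(\cdot-y)]\,dx$ on $D$. Both $\theta_{\varepsilon,y}$ and its mirror image have the following properties:
$$\text{support in }\bar B(y,3\varepsilon),\qquad\text{density at most }C\varepsilon^{-d},\qquad\text{mass }1+O(\varepsilon).\tag{15}$$
The last property follows from the change of variables $x\mapsto x^*$. In particular, $Sm_\varepsilon\,dx\to m/2$ weakly on $\bar D$.

### 4.3 The proof

Put $j=\lambda\mu$, with $j=0$ if $\lambda=0$. Put $k=2j/p$, so that $k(1)$ is comparable to $\lambda$. Theorem A with $\Sigma=\emptyset$ gives
$$\rho\le e^\lambda P_\rho(X_1\in\cdot)\le C\pi .$$
So $\rho=w\pi$ with $0\le w\le C$.

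**Step 1: a flux identity.** Let $\psi\in C(\bar D)\cap C^2(O)$ satisfy $\partial_n\psi=0$ on $\partial D\setminus\Sigma$ and $L\psi\in L^1(D)$. Then
$$\rho(L\psi)=j(\psi)-\lambda\rho(\psi).\tag{16}$$

To see this, apply Itô's formula until time $1$ or until $X$ comes within distance $1/n$ of $\Sigma$. Take expectations under $P_\rho$ and let $n\to\infty$. Dominated convergence applies because $\rho(|L\psi|)<\infty$, and it gives
$$E_\rho\psi(X_{\tau\wedge1})-\rho(\psi)=\rho(L\psi)\int_0^1e^{-\lambda t}dt .$$
The left side equals $(j(\psi)-\lambda\rho(\psi))\int_0^1e^{-\lambda t}dt$. This proves (16).

**Step 2: the density $w$ vanishes on $\Sigma$ in a weak sense.** For a positive measure $m$ on $\partial D$, apply (16) to $\psi=SGm_\varepsilon$:
$$j(Gm_\varepsilon)+\rho(Sm_\varepsilon)=\rho(RGm_\varepsilon)+\lambda\rho(SGm_\varepsilon).\tag{17}$$
If $m$ is a unit point mass, the right side is at most $C$ by (14). Fatou's lemma gives $Gj\le C$ on $\partial D$. By (P1), $k$ charges no polar set.

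Now suppose $m$ is carried by $\Sigma$ and $Gm$ is continuous. Then (16) also applies to $\psi=SGm$, for which $L\psi=RGm$ on $O$. It gives
$$j(Gm)=\rho(RGm)+\lambda\rho(SGm).$$
Since $Gm_\varepsilon\to Gm$ uniformly on $\partial D$, comparison with (17) shows that $\rho(Sm_\varepsilon)\to0$. As $p$ is bounded below,
$$\int_Dw\,Sm_\varepsilon\,dx\to0 .\tag{18}$$

**Step 3: a representation of $w$.** We claim that there is a function $g$, supported in a fixed compact set $\mathcal K\subset\Omega$, such that
$$1-w=SGk+Gg\quad\text{a.e. in }D,\qquad\|g\|_*\le C\lambda .\tag{19}$$

Let $\psi$ be smooth with $\partial_n\psi=0$. By (16),
$$\pi((1-w)L\psi)=-j(\psi)+\lambda\pi(w\psi).$$
Apply (13) to $u=SGk_\varepsilon$ and let $\varepsilon\to0$. By (14) and (15),
$$\pi(SGk\cdot L\psi)=-j(\psi)+\pi(\psi\,\hat RGk).$$
Hence $z=1-w-SGk$ satisfies
$$\pi(zL\psi)=\pi(\psi F),\qquad\text{where }F=\lambda w-\hat RGk .$$
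By (14), $\|F\|_*\le C\lambda$. Taking $\psi=1$ shows that $\pi(F)=0$.

Fix $1<q<d/(d-1)$. Let $z_0\in W^{2,q}(D)$ solve $\hat Lz_0=F$ with $\partial_nz_0=0$ and $\pi(z_0)=0$. By (13), $\pi((z-z_0)L\psi)=0$ for all $\psi$ as above. These $L\psi$ exhaust the smooth functions of $\pi$-mean zero, so $z-z_0$ is constant. The constant equals $\pi(z)=-\pi(SGk)=O(\lambda)$.

Let $\mathcal E$ be a linear extension operator that is bounded on every $W^{2,q}$ and whose values are supported in a fixed compact set $\mathcal K\subset\Omega$. Put $g=-\Delta\mathcal Ez$, so that $\mathcal Ez=Gg$ almost everywhere.

Define the linear map $F\mapsto\Delta\mathcal Ez_0$ for general $F$ by first subtracting $\pi(F)$. It is bounded on every $L^q$ with $1<q<\infty$. By real interpolation, it is bounded for $\|\cdot\|_*$. The constant $z-z_0$ contributes $O(\lambda)$ to $\|g\|_*$. This proves (19).

**Step 4: the trace of (19) on $\Sigma$.** We claim that every positive measure $m$ on $\Sigma$ with bounded potential satisfies
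$$m(1)=\int Gm\,dk+\int g\,Gm\,dx .\tag{20}$$

By (P1) and dominated convergence, we may assume that $Gm$ is continuous. Integrate (19) against $2Sm_\varepsilon\,dx=\int\theta_{\varepsilon,y}\,m(dy)$. By (15) and (18), the left side tends to $m(1)$.

For the right side, (15) and superharmonicity give
$$\int G(x,x')\,\theta_{\varepsilon,y}(dx)\le C\,G(y,x').$$
This integral tends to $G(y,x')$ whenever $x'\ne y$. Both statements also hold for the mirror image of $\theta_{\varepsilon,y}$.

Since $Gm$ is bounded, $G$ is integrable for $m\otimes(k+|g|dx)$. In particular, the diagonal is null for this measure. Dominated convergence now gives (20).

**Step 5: balayage.** Let $f\in C_c^\infty(\Omega)$, so that $f=G(-\Delta f)$. Apply (P3) to the positive and negative parts of $-\Delta f$. We obtain a signed measure $m_f$ on $\Sigma$ with $Gm_f=Hf$. It is a difference of positive measures with bounded potentials.

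None of $m_f$, $e_\Sigma$ and $k$ charges a polar set. By (P2),
$$m_f(1)=\int Ge_\Sigma\,dm_f=\int Hf\,de_\Sigma=e_\Sigma(f),\qquad\int Gm_f\,dk=k(f).$$
Thus (20) becomes
$$e_\Sigma(f)-k(f)=\int g\,Hf\,dx .\tag{21}$$
As functions of $f$, both sides are finite signed measures. Hence (21) holds for all bounded Borel $f$.

**Step 6: the remainder.** Let $A\subset\Sigma$ be compact, with capacity $\kappa_A$ and equilibrium potential $U_A=Ge_A\le1$. Since $U_A$ is the probability of hitting $A$, we have $H\mathbf 1_A\le U_A$. By (19) and (21),
$$|e_\Sigma(A)-k(A)|\le\int_0^1\!\!\int_{\{U_A>s\}}|g|\,dx\,ds\le C\lambda\int_0^1|\mathcal K\cap\{U_A>s\}|^{1/d}\,ds .$$

- For $d\ge3$, the weak-type bound for Newtonian potentials gives $|\{U_A>s\}|\le C(\kappa_A/s)^{d/(d-2)}$. The last integrand is therefore at most $C\min\{1,(\kappa_A/s)^{1/(d-2)}\}$.
- For $d=2$, Minkowski's inequality gives $\|U_A\|_{L^4}\le C\kappa_A$. The integrand is therefore at most $C\min\{1,(\kappa_A/s)^2\}$.

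Integrating in $s$, we obtain in all dimensions
$$|e_\Sigma(A)-k(A)|\le C\lambda\,\omega(\operatorname{Cap}A).$$
The function $\omega$ is increasing. By inner regularity and the Hahn decomposition, the variation measure therefore satisfies
$$|e_\Sigma-k|(A)\le C\lambda\,\omega(\operatorname{Cap}A)\qquad\text{for all Borel }A\subset\Sigma.\tag{22}$$

Take $A=\Sigma$, and recall that $k(1)$ is comparable to $\lambda$. Since $\kappa\le\operatorname{Cap}\partial D$, (22) gives $\kappa\le C\lambda$. If $\kappa$ is below a fixed threshold, the right side of (22) can be absorbed, which gives $\lambda\le C\kappa$. Above the threshold, the same bound follows from $\lambda\le C$.

Finally, multiplying the measure $e_\Sigma-k$ by $p/2$ turns (22) into (3). ∎

**Proof of Corollary C.** The numbers $\lambda$, $\ell$ and $\kappa$ are comparable. By (3),
$$|\lambda/\ell-1|+\|\mu-p\,e_\Sigma/(2\ell)\|_{TV}\le C\omega(\kappa).$$
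Also $\|\mathrm{Exp}(\lambda)-\mathrm{Exp}(\ell)\|_{TV}\le C|\lambda/\ell-1|$. Combine these bounds with Theorem A(iv). ∎
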